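\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lt}{\rightsquigarrow}

\title{Ordering the costs of violating causal assumptions in multipartite
Bell experiments: locality, free choice and arrow-of-time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One extra causal arrow explains all quantum correlations between two parties.
Blasiak and Gallus showed that it has to act in the same fraction of trials
whether it violates locality, free choice or the arrow-of-time. We determine how
these causal fractions compare for any number of parties and any two sets of
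such arrows. If the parties can be arranged in layers obeying three simple
conditions, then the second set never costs more than the first on non-signalling
statistics. Otherwise, the first set explains some quantum statistics that the
second cannot explain at all and, unless the second set is empty, the ratio of the
costs is unbounded even on quantum statistics that both explain. The criterion is
decidable in polynomial time. It gives the exact number of non-local arrows needed
to replace a loss of free choice, and it determines the causal hierarchy of Bell
non-locality for every number of parties.
\end{abstract}

\section{Introduction}

A classical causal account~\cite{Pearl} of the correlations seen in Bell
experiments~\cite{Bell,Review} must give up \emph{locality}, \emph{free choice}
or the \emph{arrow-of-time}. Each option adds arrows to Bell's causal diagram, and
its price can be measured by the least fraction of trials in which these arrows
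have to act. This idea goes back to the local content of Elitzur, Popescu and
Rohrlich~\cite{EPR2}. Blasiak \emph{et al.}~\cite{PNAS} used it to show that locality
and free choice are equally expensive. Blasiak and Gallus~\cite{BG} added
retrocausality and proved that the three \emph{causal fractions} agree when each
assumption is violated by a single arrow. Their theorem concerns two parties, and
it rests on the fact that each of the three arrows explains every non-signalling
behaviour. With more parties a diagram may explain some quantum correlations and
miss others~\cite{Svetlichny,JLM}, and different diagrams may miss different ones.
Chaves, Cavalcanti and Aolita~\cite{CCA} organised the possibilities into a
hierarchy, which they worked out for three parties.

In this paper we solve the comparison problem for any number of parties and for
arbitrary combinations of the three kinds of arrows. We give a graphical
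condition that is necessary and sufficient for one set of arrows never to cost
more than another (\textbf{Theorem~\ref{thm}}). The condition is the same for
quantum and for general non-signalling statistics, and when it fails there is no
inequality between the costs even up to a constant factor. The equality of~\cite{BG}
is the two-party case. From three parties on, the arrow-of-time and free choice
remain interchangeable, while locality separates from them in a way that we
describe exactly (\textbf{Corollary~\ref{cor}}).

\section{Causal modelling of a multipartite Bell experiment}

Let $V=\{1,\dots,n\}$ be the set of parties, with $n\ge2$. Party $j$ has a
\emph{setting} $x_j$ and an \emph{outcome} $a_j$, which range over finite sets of
unrestricted size. We write $x$ and $a$ for the full tuples, and $x_W$, $a_W$ for
their restrictions to $W\subseteq V$. The \emph{statistics} of the experiment
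consists of the \emph{behaviour} $P_{a|x}$ and the distribution of settings $P_x$.
Distributions of settings always have full support, so that behaviours are well defined.

A behaviour is \emph{non-signalling} if, for every $W$, the marginal of $a_W$
depends only on $x_W$. It is \emph{quantum} if it comes from local measurements on
a shared finite-dimensional state. Quantum behaviours are non-signalling.

\subsubsection*{($*$) Baseline scenario}

The baseline diagram has a hidden variable $\lambda$ and the arrows
$x_j\to a_j$ and $\lambda\to a_j$ for all $j$. It respects all three assumptions, and
the behaviours it generates are called \emph{local}. We enlarge it by arrows of
the three kinds considered in~\cite{BG}.

\subsubsection*{(NL) Violation of locality}

An arrow $x_i\to a_j$ with $i\neq j$ lets a setting act on a distant outcome.

\subsubsection*{(R) Violation of arrow-of-time}

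An arrow $x_i\to\lambda$ lets a setting act on the common past.

\subsubsection*{(NF) Violation of free choice}

An arrow $\lambda\to x_i$ lets the common past act on a setting.

\medskip
An \emph{arrow set} $E$ is any collection of such arrows that keeps the diagram
acyclic, i.e.\ does not contain both $x_i\to\lambda$ and $\lambda\to x_i$. Put
\begin{equation}
E(j):=\{j\}\ \cup\ \{i:\ (x_i\to a_j)\in E\}\ \cup\
\{i:\ (x_i\to\lambda)\in E\ \text{ or }\ (\lambda\to x_i)\in E\}.
\end{equation}
We say that $j$ \emph{sees} $i$ in $E$ if $i\in E(j)$, and that $j$ is
\emph{blind} to $i$ otherwise. An \emph{$E$-strategy} is a map $f=(f_1,\dots,f_n)$
from settings to outcomes in which $f_j(x)$ depends only on $x_{E(j)}$. The set of
behaviours obtained by mixing $E$-strategies is denoted by $\C(E)$. Thus
$\C(\emptyset)$ is the set of local behaviours.

\section{Causal explainability by different sets of arrows}

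\begin{definition}[Explainability]
Statistics $\{P_{a|x},P_x\}$ is explainable by $E$ if it is generated by a causal
Bayesian model on the baseline diagram enlarged by $E$.
\end{definition}

As in~\cite{BG}, we consider experiments with independent settings.

\begin{assumption}\label{ass}
The observed distribution of settings factorises, $P_x=\prod_jP_{x_j}$.
\end{assumption}

The first lemma reduces all three kinds of arrows to the relation of seeing. In
substance it is due to Chaves, Cavalcanti and Aolita~\cite{CCA}, who showed that
linking a setting to $\lambda$ amounts to broadcasting it. All lemmas are proved
in the \textbf{Appendix}.

\begin{lemma}\label{lem:normal}
If $\{P_{a|x},P_x\}$ is explainable by $E$, then $P_{a|x}\in\C(E)$. Under
\textbf{Assumption~\ref{ass}} the converse holds too.
\end{lemma}

Clearly, $F$ explains whatever $E$ does when $E(j)\subseteq F(j)$ for all $j$. For
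non-signalling behaviours much less is needed: between two parties, for instance,
a non-local arrow can be reversed. The next definition will turn out to capture
all such replacements.

\begin{definition}[Layering]\label{def:layer}
We write $E\preceq F$ if there is a ranking $\rho:V\to\Z$ such that party $j$ sees
party $i$ in $F$ in each of the following cases:
\begin{itemize}
\item[\textup{(L1)}] $\rho(i)<\rho(j)$;
\item[\textup{(L2)}] $\rho(i)=\rho(j)$, and $j$ sees $i$ in $E$;
\item[\textup{(L3)}] $\rho(i)=\rho(j)$, and some party of lower rank sees $i$ in $E$.
\end{itemize}
\end{definition}

Parties of equal rank form a \emph{layer}. There is no need to search through the
rankings. Given $E$ and $F$, let $\lt$ be the smallest reflexive and transitive
relation on $V$ that obeys two rules:
\begin{align}
i\notin F(j)\quad&\Longrightarrow\quad j\lt i,\label{rule1}\\
i\notin F(j),\quad i\lt j,\quad i\in E(k)\quad&\Longrightarrow\quad i\lt k.\label{rule2}
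\end{align}
Call $(i,j)$ a \emph{conflict} if $i\lt j$ and $i\in E(j)\setminus F(j)$.

\begin{lemma}\label{lem:test}
We have $E\preceq F$ if and only if there is no conflict. In particular,
$E\preceq F$ can be decided in time polynomial in $n$.
\end{lemma}

The following lemma is the technical core of the paper.

\begin{lemma}\label{lem:main}
Let $E$ and $F$ be arrow sets on the same parties.
\begin{itemize}
\item[\textup{(a)}] If $E\preceq F$, then every non-signalling behaviour in $\C(E)$
belongs to $\C(F)$.
\item[\textup{(b)}] If $E\not\preceq F$, then for every $\delta>0$ there is a quantum
behaviour $P\in\C(E)$ such that each $F$-strategy $f$ satisfies $P_{f(x)|x}>0$ for
less than a fraction $\delta$ of the tuples $x$.
\end{itemize}
\end{lemma}

The behaviours in (b) are assembled from copies of the \emph{magic
square}~\cite{Mermin,Peres,Aravind}. In this game one party fills a requested row
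of a $3\times3$ table with bits of even parity, another fills a requested column
with bits of odd parity, and they win if they agree on the common cell. No local
strategy wins on all nine questions, since the whole table would have both
parities. With two EPR pairs the parties always win, and their answers are uniform
over the winning pairs.

A small example shows the mechanism, and also why (L3) is needed. Take $n=3$,
$E=\{x_2\to a_1\}$ and $F=\{\lambda\to x_1\}$. The ranking
$\rho(1)<\rho(2)=\rho(3)$ meets (L1) and (L2) but not (L3). Let party 1 have a single
setting and announce a uniform key $\kappa\in\Z_3$ that it shares with party 2.
Let parties 2 and 3 play the magic square with row $\kappa+x_2$ and column $x_3$.
With $E$ one can draw the row $z$ in advance and have party 1 announce
$\kappa=z-x_2$, which reproduces the behaviour. In an $F$-strategy the key is
constant, so all three rows occur and the game is sometimes lost.

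\section{Causal fraction and the ordering of costs}

We use the measure of Blasiak and Gallus~\cite{BG}, with an arrow set in place of
a single arrow. Consider decompositions
\begin{equation}\label{decomp}
P_{a|x}=(1-q)\,P^*_{a|x}+q\,P^E_{a|x},\qquad P_x=(1-q)\,P^*_x+q\,P^E_x,
\end{equation}
in which $\{P^*_{a|x},P^*_x\}$ is explainable by the baseline diagram and
$\{P^E_{a|x},P^E_x\}$ by $E$.

\begin{definition}[Causal fraction]
The causal fraction $\mu^E(P)$ of a behaviour $P$ is the least $q\in[0,1]$ in
Eq.~\eqref{decomp}, in the worst case over distributions $P_x$ obeying
\textbf{Assumption~\ref{ass}}. If there is no such decomposition, we put
$\mu^E(P):=\infty$.
\end{definition}

By \textbf{Lemma~\ref{lem:normal}} one may always take $P^*_x=P^E_x=P_x$. Hence
\begin{equation}\label{mu}
\mu^E(P)=\min\big\{q:\ P=(1-q)P^*+qP^E,\ \ P^*\in\C(\emptyset),\ \ P^E\in\C(E)\big\},
\end{equation}
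which is finite exactly when $P\in\C(E)$. For $n=2$ the arrows $x_1\to a_2$,
$x_1\to\lambda$ and $\lambda\to x_1$ give the same sets $E(j)$, so Eq.~\eqref{mu}
contains the equality $\mu^{NL}=\mu^R=\mu^{NF}$ of~\cite{BG}. The general answer
is the following dichotomy.

\begin{theorem}\label{thm}
Let $E$ and $F$ be any two arrow sets on $n$ parties.
\begin{itemize}
\item[\textup{(a)}] If $E\preceq F$, then $\mu^F(P)\le\mu^E(P)$ for every
non-signalling behaviour $P$.
\item[\textup{(b)}] If $E\not\preceq F$, then some quantum behaviour has
$\mu^E\le1$ and $\mu^F=\infty$. If in addition $F\neq\emptyset$, then for every
$C>0$ some quantum behaviour $P$ has
\begin{equation}\label{ratio}
0\ <\ C\,\mu^E(P)\ <\ \mu^F(P)\ \le\ 1.
\end{equation}
\end{itemize}
In particular, $\mu^E=\mu^F$ holds for all quantum behaviours if and only if it
holds for all non-signalling behaviours, and if and only if $E\preceq F$ and
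$F\preceq E$.
\end{theorem}

\begin{proof}
(a) There is nothing to prove if $\mu^E(P)$ is $0$ or $\infty$. Otherwise take an
optimal decomposition in Eq.~\eqref{mu}. The behaviour $P^E=(P-(1-q)P^*)/q$ is
non-signalling, so it lies in $\C(F)$ by \textbf{Lemma~\ref{lem:main}}(a). Hence
$\mu^F(P)\le q$.

(b) Let $P^0$ be given by \textbf{Lemma~\ref{lem:main}}(b) for some
$\delta<\min\{1,1/(2C)\}$. It lies in $\C(E)\setminus\C(F)$, which is the first
claim. For Eq.~\eqref{ratio} we dilute $P^0$ with noise and attach a second
behaviour, which both arrow sets explain but which is far from local.

\emph{Dilution.} Let $U$ be the behaviour with uniform outcomes in the scenario of
$P^0$. It is the uniform mixture of all local strategies. Every non-signalling
behaviour is an affine combination of local strategies~\cite{AB}. We can therefore
fix $0<\varepsilon<1$ so that $\frac{1-\varepsilon}{2}U+\varepsilon P^0$ is a
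non-negative combination of them.

\emph{The second behaviour.} We use the hidden matching game~\cite{BRSW}. Let $N$ be
a power of two. Party $A$ receives $u\in\{0,1\}^N$, whose positions are indexed by
strings of $\log_2N$ bits. Party $B$ receives a perfect matching of the positions.
Then $A$ outputs a string $\alpha$ of $\log_2N$ bits, and $B$ outputs a pair $\{p,p'\}$
and a bit $\beta$. Their score is
\begin{equation}
\chi:=(-1)^{\alpha\cdot(p\oplus p')\,\oplus\,\beta\,\oplus\,u_p\,\oplus\,u_{p'}}
\end{equation}
if the pair belongs to the matching, and $\chi:=0$ otherwise. In the quantum strategy
they share $N^{-1/2}\sum_p|p,p\rangle$. Party $A$ applies the phases $(-1)^{u_p}$,
party $B$ measures which pair of the matching is occupied, and both then measure
in the Hadamard basis, obtaining $\alpha$ and $\alpha'$. With
$\beta:=\alpha'\cdot(p\oplus p')$ this gives a behaviour $Q^+$ in which $\alpha$ and the
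pair are uniform and independent, and $\chi=1$. Flipping $\beta$ gives $Q^-$, with
$\chi=-1$. The mixture $Q^0:=\frac12(Q^++Q^-)$ is a product behaviour.

Both arrow sets are non-empty, because $\emptyset\preceq F$. So we can choose
distinct parties $A,B$ such that at least one of them is seen by another party in
$E$, and at least one of them is seen by another party in $F$. Identify their two
sets of settings with cyclic groups. Each remaining party has a single setting and
outputs two uniform keys, one from each group, which it shares with $A$ and $B$.
These two play the game with \emph{effective settings}, obtained by adding all keys
of the relevant group to the actual setting. From now on $Q^\pm$, $Q^0$ and $\chi$
refer to this $n$-party version. All three behaviours are quantum, and $Q^0$ is local.

We check that $Q^\pm\in\C(E)$; the argument for $F$ is the same. Say that $k\ne A$
sees $A$, the case of $B$ being symmetric. If $k=B$, draw the keys and an outcome
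for each setting of $A$ in advance. Then $B$ knows the setting and the outcome of $A$
and samples from the conditional distribution. If $k\neq B$, draw in advance a uniform
effective setting for $A$, the outcome of $A$, and all keys except the key of $k$
in the group of $A$. Party $k$ computes this last key from the actual setting of $A$,
and $B$ again samples from the conditional distribution.

\emph{The combination.} Write $\otimes$ for running two behaviours side by side with
separate settings, and put
\begin{equation}\label{comb}
P:=(1-\varepsilon)\,U\otimes Q^0+\varepsilon\,P^0\otimes Q^+
=\Big(\tfrac{1-\varepsilon}{2}\,U+\varepsilon P^0\Big)\otimes Q^+
+\tfrac{1-\varepsilon}{2}\,U\otimes Q^-.
\end{equation}
The first form shows that $P$ is quantum and $\mu^E(P)\le\varepsilon$. The second
shows that $P\in\C(F)$, so $\mu^F(P)\le1$.

Let $w=1$ if the outcomes of the first factor have non-zero probability under
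$P^0$ for the given settings, and $w=0$ otherwise. Let $I$ be the mean of $w\chi$ for
uniform settings. This is a linear functional of the behaviour, and
$I(P)=\varepsilon$. Every $F$-strategy has $I\le\delta$, as one sees by fixing the
settings of the second factor and using \textbf{Lemma~\ref{lem:main}}(b).

For local strategies we use the following theorem of Buhrman, Regev, Scarpa and
de Wolf~\cite{BRSW}. Suppose that $u$ and the matching are uniform and independent,
that $A$ sends $b$ classical bits to $B$, and that $B$ names a pair $\{p,p'\}$ of the
matching and guesses $u_p\oplus u_{p'}$. Then the guess is right with probability at most
$\frac12+(b+1)/\sqrt{N-1}$.

Take a local strategy and fix the settings of the first factor. All parties other
than $A,B$ now have constant outcomes, so the effective settings are uniform,
independent and known to their owners. Let $A$ send both of its outcomes to $B$.
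This takes $b=\log_2N+b_0$ bits, where $b_0$ depends only on $P^0$. Now $B$ can
compute $w$. If $w=1$ and its pair is in the matching, $B$ guesses
$\alpha\cdot(p\oplus p')\oplus\beta$. Otherwise it names any pair of the matching and
tosses a coin. The guess is right with probability $\frac12(1+\langle w\chi\rangle)$.
Hence $I\le2(b+1)/\sqrt{N-1}$ on local behaviours, and we choose $N$ so that this is
at most $\varepsilon/2$.

It follows that $P$ is not local, so $\mu^E(P)>0$. Moreover, any decomposition of
$P$ in Eq.~\eqref{mu} for $F$ satisfies $\varepsilon\le\varepsilon/2+q\delta$. Thus
$\mu^F(P)\ge\varepsilon/(2\delta)>C\varepsilon\ge C\mu^E(P)$.
\end{proof}

We can now compare the three assumptions. For $S\subseteq V$, let $D_S$ be an arrow
set that links $\lambda$ with each $x_i$, $i\in S$, and contains nothing else. By
Eq.~\eqref{mu}, its cost does not depend on which links are retrocausal and which
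violate free choice. A \emph{blind cycle} of $F$ is a cyclic sequence of two or more
distinct parties, each blind to the next.

\begin{corollary}\label{cor}
Let $F$ be any arrow set. Inequalities between causal fractions are understood
for all quantum behaviours, or equivalently for all non-signalling ones.
\begin{itemize}
\item[\textup{(i)}] $\mu^F\le\mu^{D_S}$ if and only if no member of $S$ lies on a
blind cycle of $F$.
\item[\textup{(ii)}] The smallest set $F$ of non-local arrows with
$\mu^F\le\mu^{D_S}$ has exactly $\binom n2-\binom{n-|S|}2$ elements.
\item[\textup{(iii)}] Let $|S|\le n-2$. Then $\mu^{D_S}\le\mu^F$ if and only if no
party outside $S$ is seen by another party in $F$.
\end{itemize}
\end{corollary}

\begin{proof}
We combine \textbf{Theorem~\ref{thm}} with \textbf{Lemma~\ref{lem:test}}.

(i) Consider the pair $(D_S,F)$. If $i\in S$ lies on a blind cycle and $j$ is its
predecessor, then rule~\eqref{rule1} gives $i\lt j$, and $(i,j)$ is a conflict.
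Suppose that no member of $S$ lies on a blind cycle, and take the relation generated
by rule~\eqref{rule1} alone. If $i\lt j$ and $i\notin F(j)$, then $i$ lies on a blind
cycle, so $i\notin S$ and nobody else sees $i$ in $D_S$. Thus rule~\eqref{rule2} adds
nothing and there is no conflict.

(ii) Two parties with no arrow between them form a blind cycle, so every pair that
meets $S$ needs an arrow. Conversely, number the members of $S$ first and take the
arrows $x_i\to a_j$ with $i\in S$ and $j>i$. If a blind cycle met $S$, its least
member would belong to $S$ and be seen by its predecessor, which is impossible.

(iii) If the condition holds, a single layer gives $F\preceq D_S$. Otherwise some
$k\ne i$ sees some $i\notin S$ in $F$. Choose $j\notin S$ with $j\neq i$, and apply
the rules to the pair $(F,D_S)$. Parties $i,j$ are blind to each other in $D_S$, so
rule~\eqref{rule1} gives $i\lt j$ and rule~\eqref{rule2} gives $i\lt k$. Since $k$ is
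blind to $i$ in $D_S$, the pair $(i,k)$ is a conflict.
\end{proof}

Let $n\ge3$. It takes $n-1$ non-local arrows to replace one arrow $\lambda\to x_1$ or
$x_1\to\lambda$. If they all point away from party 1, the costs are equal. If they all
point to party 1, non-locality is never more expensive and can be cheaper by any
factor. In the other direction, the single arrow $x_1\to a_2$ cannot be replaced by
taking away the free choice of any $n-2$ parties other than party 1.

For the three single arrows of~\cite{BG}, the equality already fails in a small
experiment. Let parties 1 and 3 play the magic square, with party 1 holding the
rows. Party 2 has one setting and announces a coin, shared with party 1, that shows
``on'' with probability $2/3$. On ``off'', party 1 outputs a blank. For the arrows
$x_1\to a_2$, $x_1\to\lambda$ and $\lambda\to x_1$ we then have
\begin{equation}
\mu^{NL}=1,\qquad \mu^{R}=\mu^{NF}=\tfrac23 .
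\end{equation}
Indeed, the ``off'' part is local, and the ``on'' part is explainable once party 3
sees party 1. A local strategy in a decomposition must always announce ``off'', since
it cannot always win. This gives the value $2/3$. To explain the behaviour with
$x_1\to a_2$, mark a random row, fill the other two with random bits of even parity,
complete the columns to odd parity, and announce ``off'' when the marked row is
requested. In any model with this arrow, each strategy announces ``on'' for at most
two rows, and the average is two. So each does so for exactly two rows, and none is local.

\section{Discussion}

The equivalence found in~\cite{PNAS,BG} has two parts of different scope. Retrocausality
and the loss of free choice have the same causal fraction in every Bell experiment
considered here, because the direction of a link with $\lambda$ drops out of
Eq.~\eqref{mu}. Their equivalence with non-locality depends on the pattern of the
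arrows, and \textbf{Theorem~\ref{thm}} identifies all patterns for which it holds. The
separating behaviours need only EPR pairs, shared randomness and local processing.

The closest earlier work on many parties is that of Chaves, Cavalcanti and
Aolita~\cite{CCA}, which builds on the communication graphs of Jones, Linden and
Massar~\cite{JLM} and on the broadcasting models of~\cite{BBGP}. See~\cite{Luo} for
a version with several sources. In~\cite{CCA} the \emph{class} of a diagram is the convex
hull of the non-signalling behaviours that it explains after any permutation of the
parties. That paper finds the tripartite classes and, for all $n$, a family of
equivalences with the ``star'' in which one party sees all settings. These
equivalences are layerings with the centre of the star alone in the top layer.
\textbf{Lemma~\ref{lem:main}} gives the whole hierarchy: \emph{the class of $E$ is
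contained in the class of $F$, for all finite alphabets, if and only if
$E\preceq\pi F$ for some permutation $\pi$ of the parties.} Sufficiency follows from part (a).
If no $\pi$ works, run side by side one behaviour from part (b) for each $\pi F$. The
result is quantum and lies in $\C(E)$, while every $\pi F$-strategy sometimes produces
outcomes that it forbids. So it is not a mixture of such strategies.

Other work varies the measure or the statistics while keeping two parties. Costs based
on mutual information are compared in~\cite{BaGi,HB}, and the fractional measure of
locality for signalling statistics is studied in~\cite{Broom}. The first claim of
\textbf{Theorem~\ref{thm}}(b) does not depend on the choice of a measure, since one
of the two mechanisms has no model at all.

Our classification ranges over all finite alphabets. In a fixed small scenario further
inclusions can occur~\cite{CCA}. The general construction uses a Ramsey-type theorem
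and needs very large alphabets, so it is not a proposal for an experiment, and we do
not know how small the separating scenarios can be made. Finally, we have kept to
the three kinds of arrows in~\cite{BG}. Arrows that start at outcomes are not covered.

\section*{Appendix: Proofs of Lemmas~\ref{lem:normal}--\ref{lem:main}}

\begin{proof}[Proof of \textbf{Lemma~\ref{lem:normal}}]
Let $S$ be the set of parties whose settings are linked with $\lambda$. In a causal
model for $E$, the distribution of $\lambda$ given $x$ depends only on $x_S$. For each
value of $x_S$, draw in advance a value of $\lambda$ from this distribution. For each
$j$ and each resulting value of the parents of $a_j$, draw a value of $a_j$.
Composing these tables gives a random $E$-strategy with behaviour $P_{a|x}$.

Conversely, let a random $E$-strategy $f$ reproduce $P_{a|x}$, and put
$\lambda:=(f,\tilde x_S)$. If $x_i\to\lambda$ is in $E$, let $\tilde x_i$ copy $x_i$. If
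$\lambda\to x_i$ is in $E$, draw $\tilde x_i$ independently from $P_{x_i}$ and let $x_i$
copy it. The settings without parents are drawn from their marginals. Then $x$ has the
distribution $\prod_jP_{x_j}$ and is independent of $f$, and each $a_j=f_j(x)$ is a
function of its parents.
\end{proof}

\begin{proof}[Proof of \textbf{Lemma~\ref{lem:test}}]
Let $\rho$ be as in \textbf{Definition~\ref{def:layer}}. The relation
$\rho(i)\le\rho(j)$ obeys rule~\eqref{rule1} by (L1), and rule~\eqref{rule2} by (L1)
and (L3). So $i\lt j$ implies $\rho(i)\le\rho(j)$, and a conflict would contradict
(L1) or (L2).

Conversely, call $i,j$ equivalent if $i\lt j\lt i$. Give the equivalence classes
distinct ranks so that $i\lt j$ implies $\rho(i)\le\rho(j)$. Suppose that $i\notin F(j)$.
Rule~\eqref{rule1} gives $\rho(j)\le\rho(i)$, so case (L1) does not apply to $i,j$. If
$\rho(i)=\rho(j)$, then $i\lt j$. Case (L3) is then excluded by rule~\eqref{rule2}, and
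case (L2) by the absence of conflicts. Thus $E\preceq F$.

The relation $\lt$ is computed by adding pairs one at a time, at most $n^2$ times.
\end{proof}

\begin{proof}[Proof of \textbf{Lemma~\ref{lem:main}}\textup{(a)}]
We glue copies of one model along common marginals, in the manner of
Vorob'ev~\cite{Vorobev}. Let a random $E$-strategy $f$ reproduce the non-signalling
behaviour $P$. List the layers as $V_1,\dots,V_m$ in increasing rank, and put
\begin{equation}
W_0:=\emptyset,\qquad W_t:=V_1\cup\dots\cup V_t,\qquad
K_t:=W_t\cap\bigcup_{k\in W_{t-1}}E(k).
\end{equation}
Fix a default setting for each party. Let $x[W]$ agree with $x$ on $W$ and take the
default values elsewhere. By the definition of $K_t$,
\begin{equation}\label{K}
f_{W_{t-1}}(x[W_t])=f_{W_{t-1}}(x[K_t]).
\end{equation}
For every $t$, every value $\xi$ of $x[K_t]$ and every tuple $\gamma$ of outcomes of
$W_{t-1}$, draw an independent strategy $f^{t,\xi,\gamma}$ from the distribution of $f$
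conditioned on $f_{W_{t-1}}(\xi)=\gamma$. If this event has probability zero, take any
$E$-strategy. These draws do not involve the actual settings. Define the outcomes
layer by layer:
\begin{equation}\label{glue}
a_j:=f_j^{\,t,\;x[K_t],\;a_{W_{t-1}}}\big(x[W_t]\big)\qquad\text{for } j\in V_t .
\end{equation}

Once the draws are fixed, $a_{W_{t-1}}$ depends only on $x_{W_{t-1}}$. Hence $a_j$ depends
only on the settings of the parties in $W_{t-1}$, in $E(j)\cap V_t$ and in $K_t\cap V_t$.
These three sets lie in $F(j)$ by (L1), (L2) and (L3) respectively. So Eq.~\eqref{glue}
defines a random $F$-strategy.

Fix $x$, and suppose that $a_{W_{t-1}}$ has the marginal distribution prescribed by
$P_{a|x}$. By non-signalling, $f_{W_t}(x[W_t])$ has the marginal distribution that $P_{a|x}$
prescribes for $W_t$. The draws with index $t$ are independent of $a_{W_{t-1}}$. In view
of Eq.~\eqref{K}, Eq.~\eqref{glue} therefore samples $a_{V_t}$ from the correct conditional
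distribution given $a_{W_{t-1}}$. By induction, $a$ has the distribution $P_{a|x}$.
\end{proof}

\begin{proof}[Proof of \textbf{Lemma~\ref{lem:main}}\textup{(b)}]
Call a strategy $f$ \emph{valid} for a behaviour $P$ if $P_{f(x)|x}>0$ for all $x$. The
main task is to find a quantum behaviour in $\C(E)$ with no valid $F$-strategy.

\medskip\noindent\emph{Lines.}
Let $\X$ be the set of setting tuples of some behaviour. Then $M$ copies of it with
separate settings have the setting tuples $\X^M$. A \emph{line} is a map
$\ell:\X\to\X^M$ that copies its argument into a non-empty set of \emph{free}
coordinates and is constant in the others. The density Hales--Jewett
theorem~\cite{FK,Polymath} states that for every finite $\X$ and $\delta>0$ there is an
$M$ such that every subset of $\X^M$ of density at least $\delta$ contains the image
of a line. In particular, for a given number of colours and a suitable $M$, every
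colouring of $\X^M$ is constant on some line.

The settings of party $j$ in $\ell(x)$ depend only on $x_j$. Hence composing an
$F$-strategy with a line gives an $F$-strategy. So does fixing some components of the
settings or discarding some components of the outcomes. This use of lines comes from
Verbitsky's work on parallel repetition~\cite{Verbitsky}.

\medskip\noindent\emph{Probes.}
Let $j\ne k$. A \emph{probe from $j$ to $k$} is an $n$-party quantum behaviour $\Pi$ in
which party $j$ has, besides its setting, a second input $c$ from a finite set $\Gamma$ of
\emph{labels}. Writing $\Pi^c$ for the behaviour with the label fixed, we require:
\begin{itemize}
\item[(P1)] $\Pi^c\in\C(E)$ for every $c\in\Gamma$;
\item[(P2)] there is no family of $F$-strategies $(f^c)_{c\in\Gamma}$, with $f^c$ valid
for $\Pi^c$, in which all the functions $f^c_k$ coincide.
\end{itemize}
Informally, a model based on $F$ must let party $k$ depend on the label held by $j$.
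Write $j\Rightarrow k$ if $j=k$ or there is a probe from $j$ to $k$. We show that
$\Rightarrow$ obeys rules~\eqref{rule1} and~\eqref{rule2} and is transitive.

\medskip\noindent\emph{Step 1: rule~\eqref{rule1}.}
Let $i\notin F(j)$. Parties $j$ and $i$ play the magic square, with the label of $j$ as
the row and the setting of $i$ as the column. No party other than $i$ has a choice of
setting. For a fixed label this behaviour is local: draw the outcome of $j$ in advance
and let $i$ sample conditionally on it. This gives (P1). In an $F$-strategy the outcome
of $j$ does not depend on the column. So a valid family with a common function for $i$
would win the magic square locally. This gives (P2), and $j\Rightarrow i$.

\medskip\noindent\emph{Step 2: rule~\eqref{rule2}.}
Let $i\notin F(j)$ and $i\in E(k)$ with $k\ne i$. Let $\Pi$ be a probe from $i$ to $j$
with labels $\Z_d$ and setting tuples $\X$. We build a probe $\Theta$ from $i$ to $k$
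whose labels are all functions $c:\Z_d\to\Z_d$. The settings are a tuple
$\mathbf x=(x^1,\dots,x^M)\in\X^M$ and one further component $y\in\Z_d$ held by party $i$.
Parties $i$ and $k$ share a uniform key $\kappa\in\Z_d$, which $k$ appends to its outcome.
The parties run $M$ independent copies of $\Pi$, and $i$ uses the label $\kappa+c(y)$ in
all of them. This is the quantum behaviour
\begin{equation}\label{key}
\Theta^c_{\kappa,a^1,\dots,a^M|\,y,\mathbf x}
=\frac1d\prod_{m=1}^M\Pi^{\,\kappa+c(y)}_{a^m|x^m}.
\end{equation}
Choose $M$ so that every colouring of $\X^M$ with $d^d$ colours is constant on a line.

For (P1), draw a uniform $z\in\Z_d$ and $M$ independent random $E$-strategies for $\Pi^z$,
and let $k$ announce $\kappa:=z-c(y)$. This is allowed because $k$ sees $i$ in $E$, and
it reproduces Eq.~\eqref{key}.

For (P2), suppose that valid $F$-strategies $f^c$ have a common function for $k$. The
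announced key is then a function $\kappa(y,\mathbf x)$ that does not depend on $c$. Colour
$\mathbf x$ by the function $\kappa(\cdot,\mathbf x)$, and take a line $\ell$ on which the
colour is a fixed function $\kappa(\cdot)$. Consider the label $c(y):=y-\kappa(y)$. For
each $y$, let $g^y(x)$ be the outcomes that $f^c(y,\ell(x))$ assigns to the copy in
the first free coordinate. Since $\kappa(y)+c(y)=y$, this is a valid $F$-strategy for
$\Pi^y$. The function $g^y_j$ does not depend on $y$, because $j$ is blind to $i$ in $F$.
This contradicts (P2) for $\Pi$. Hence $i\Rightarrow k$.

\medskip\noindent\emph{Step 3: enlarging the set of labels.}
Let $\Pi$ be a probe from $j$ to $k$ with $d$ labels, and let $\Gamma$ be any finite set.
Define $\Pi[\Gamma]$ by running one independent copy of $\Pi$ for each map $h$ from
$\Gamma$ to the old labels. All copies use the same settings, and on the new label
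$c\in\Gamma$ the copy $h$ receives the label $h(c)$. This behaviour is quantum, satisfies
(P1), and has the same setting tuples as $\Pi$. Moreover:
\begin{quote}
($\dagger$) If $F$-strategies $f^c$, $c\in\Delta\subseteq\Gamma$, are valid for
$\Pi[\Gamma]^c$ and have a common function for $k$, then $|\Delta|<d$.
\end{quote}
Otherwise some $h$ would map $\Delta$ onto the old labels, and that copy would violate (P2).

\medskip\noindent\emph{Step 4: transitivity.}
It is enough to treat distinct $j,k,l$. Let $\Pi$ be a probe from $j$ to $k$ with $d$ labels
and setting tuples $\X$. Let $\Pi'$ be a probe from $k$ to $l$ with $d'$ labels and setting
tuples $\X'$. The plan is to use the outcome of $k$ in the first probe as its label in
the second. This outcome varies with the settings, whereas (P1) for $\Pi'$ concerns
only fixed labels. We get around this by letting $k$ use one randomly chosen group out
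of several groups of copies. The device resembles the guessing of settings in
models that exploit inefficient detectors~\cite{MP}.

Let $L$ be the number of values of $x_{E(k)}$ for $x\in\X$, and identify these values with
$\Z_L$. Choose a finite set $\Gamma$ with
\begin{equation}\label{big}
|\Gamma|>d\,(Ld')^{|\X|},
\end{equation}
and let $\mathcal A$ be the set of outcomes of $k$ in $\Pi[\Gamma]$. The new behaviour
$\Theta$ has labels $\Gamma$ and settings $(x,\mathbf x')\in\X\times\X'^M$, with $M$
specified below. It runs in two stages.
\begin{enumerate}
\item The parties run $\Pi[\Gamma]$ with settings $x$ and label $c$. Party $k$ obtains
$a_k\in\mathcal A$ and privately draws a uniform $\sigma\in\Z_L$.
\item The parties hold independent copies of $\Pi'[\mathcal A]$ indexed by
$(s,m)\in\Z_L\times\{1,\dots,M\}$. Copy $(s,m)$ has the $m$-th coordinate of $\mathbf x'$
as its settings. Party $k$ measures the copies with $s=\sigma$, using the label $a_k$, and
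discards its share of the rest. All other parties measure every copy.
\end{enumerate}
Each party outputs everything it has obtained, including $\sigma$ in the case of $k$.
All operations are local, so $\Theta$ is quantum.

For (P1), fix $c$. Draw a random $E$-strategy $g$ for $\Pi[\Gamma]^c$, and regard $g_k$ as
a function on $\Z_L$. Draw an independent uniform $\theta\in\Z_L$. Given $g$ and $\theta$,
draw independently for each copy $(s,m)$ a random $E$-strategy for $\Pi'[\mathcal A]$ with the
label $g_k(s-\theta)$. Let $k$ announce $\sigma:=x_{E(k)}+\theta$ and report its outcomes in the
copies with $s=\sigma$. Altogether this is a random $E$-strategy. For fixed settings, $\sigma$ is
uniform and independent of $g$, and the copies with $s=\sigma$ carry the correct label $g_k(x)$.
In the other copies the outcome of $k$ is discarded, so by non-signalling their labels do not
affect the distribution of what is reported. Hence the model reproduces $\Theta^c$.

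For (P2), suppose that valid $F$-strategies $f^c$, $c\in\Gamma$, have a common function for
$l$. Colour $\mathbf x'\in\X'^M$ by the table that lists, for all $c$ and $x$, the
first-stage outcomes and the value of $\sigma$ in $f^c(x,\mathbf x')$. The number of possible
tables does not depend on $M$. We choose $M$ so that every colouring with this many
colours is constant on some line $\ell$. On $\ell$ the table consists of functions $g^c(x)$
and $\sigma^c(x)$, and each $g^c$ is a valid $F$-strategy for $\Pi[\Gamma]^c$.

Fix $x$ and $s$, and let $m$ be a free coordinate of $\ell$. For each $c$ with
$\sigma^c(x)=s$, map $x'\in\X'$ to the outcomes that $f^c(x,\ell(x'))$ assigns to copy
$(s,m)$. This is a valid $F$-strategy for $\Pi'[\mathcal A]$ with the label $g^c_k(x)$, and
its function for $l$ is the same for all such $c$. By ($\dagger$) for $\Pi'$, fewer than
$d'$ different labels occur. Summing over $s$, we see that for each $x$ the outcome
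$g_k^c(x)$ takes at most $Ld'$ values as $c$ ranges over $\Gamma$. So there are at most
$(Ld')^{|\X|}$ different functions $g^c_k$. By ($\dagger$) for $\Pi$, each of them arises from
fewer than $d$ labels $c$. This contradicts Eq.~\eqref{big}. Hence $j\Rightarrow l$.

\medskip\noindent\emph{Step 5: from a conflict to a separation.}
By Steps 1, 2 and 4, and the minimality of $\lt$, the relation $i\lt j$ implies
$i\Rightarrow j$. Let $E\not\preceq F$. \textbf{Lemma~\ref{lem:test}} gives a conflict, that is,
distinct parties $i,j$ with $i\in E(j)\setminus F(j)$ and a probe $\Pi$ from $i$ to $j$.
Let $\widehat P$ be the behaviour in Eq.~\eqref{key} with $k=j$ and $c(y)=y$. It is quantum,
and it lies in $\C(E)$ by Step 2.

Suppose that an $F$-strategy is valid for $\widehat P$. The key is announced by $j$, who is
blind to $i$, so it does not depend on $y$. On some line it is therefore a constant
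$\kappa$. Restricting to this line as in Step 2 gives, for each $y\in\Z_d$, a valid
$F$-strategy for $\Pi^{\kappa+y}$, and these have a common function for $j$. As $\kappa+y$
runs through all labels, this contradicts (P2). So $\widehat P$ has no valid $F$-strategy.

Finally, let $P$ consist of independent copies of $\widehat P$ with separate settings. It is
quantum and lies in $\C(E)$. For an $F$-strategy $f$, the set of tuples $x$ with
$P_{f(x)|x}>0$ contains no line, since a free coordinate would give a valid $F$-strategy for
$\widehat P$. By the density Hales--Jewett theorem, for a suitable number of copies every
such set has density less than $\delta$.
\end{proof}

\end{document}
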